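\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Uo}{\mathring{U}}
\newcommand{\Qop}{Q^{\mathrm{op}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lead}{in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\thesubsection}{\arabic{section}.\alph{subsection}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}

\title{A short proof of Magee's theorems on the potential cones\\
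for $U\subset\SL_n$ and $\SL_n/U$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I give a short proof of Magee's description of the Gross--Hacking--Keel--Kontsevich
cones of a maximal unipotent subgroup $U\subset\SL_n$ and of $\SL_n/U$, and deduce the
full Fock--Goncharov conjecture in both cases. The seed of Lusztig's torus is found by
giving the standard pseudoline arrangement a half-turn. The $\gv$-vector of a matrix
entry or a flag minor is read off from its leading monomial. The whole argument
computes a single mutation.
\end{abstract}

\section{Introduction}

This paper reproves the two main theorems of \cite{Mag15}, which settled conjectures
from the first version of \cite{GHKK}. Let $G=\SL_n(\C)$ and let $U$ be its subgroup of
upper unitriangular matrices. The double Bruhat cell $G^{e,w_0}$ consists of the upper
triangular matrices in $G$ whose upper right corner minors are nonzero. Put
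$\Uo=U\cap G^{e,w_0}$. There are two cluster varieties to consider, each with a partial
compactification in which the frozen variables may vanish:
\[
\Uo\subset U,\qquad\qquad G^{e,w_0}\hookrightarrow G/U,\quad g\mapsto g^TU .
\]
In either case $\cX$ denotes the mirror, $W$ its potential, and
$\Xi=\{W^T\geq0\}\subset\cX(\R^T)$. Let $s_0$ be the seed of the lexicographically
minimal reduced word for $w_0$,
\[
\mathbf i=(i_1,\dots,i_\ell)=(1;\ 2,1;\ 3,2,1;\ \dots;\ n-1,\dots,1).
\]
Write $E_i(t)$ for the identity matrix with $t$ inserted in position $(i,i+1)$. Frozen
variables count as cluster variables throughout.

\begin{theorem}[Magee]\label{thm:U}\leavevmode
\begin{enumerate}
\item For each frozen variable of $G^{e,w_0}$, and of $\Uo$, some seed is optimized.
\item Lusztig's map $\varphi(t)=E_{i_1}(t_1)\cdots E_{i_\ell}(t_\ell)$ is an
isomorphism from $(\C^*)^\ell$ onto the torus of a seed $s$ of $\Uo$.
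\item The matrix entries $u_{a,b}$, $a<b$, are cluster variables of $\Uo$. Their
$\gv$-vectors at $s$ are a basis of the lattice that $s$ identifies with $\cX(\Z^T)$.
\item At $s$, the cone $\Xi$ of $U$ is the full dimensional simplicial cone on this
basis. So these $\gv$-vectors span its edges and are the minimal generators of its
monoid of integer points.
\end{enumerate}
\end{theorem}

\begin{theorem}[Magee]\label{thm:GU}
At $s_0$, a lattice isomorphism carries the cone $\Xi$ of $G/U$ onto the
Gelfand--Tsetlin cone with last coordinate $0$. The $\gv$-vectors of the minors on
$G/U$ with columns $1,\dots,r$ and arbitrary rows, $0<r<n$, span the edges of $\Xi$,
one each. They are exactly the minimal generators of the monoid $\Xi\cap\cX(\Z^T)$.
\end{theorem}

The two consequences drawn in \cite{Mag15} are proved at the end of
Section~\ref{sec:GU}.

\begin{cor}\label{cor:FG}
The full Fock--Goncharov conjecture holds for $\Uo$ and $G^{e,w_0}$. The theta
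functions indexed by $\Xi\cap\cX(\Z^T)$ are a basis of $\cO(U)$, respectively of
$\cO(G/U)$.
\end{cor}

\begin{cor}\label{cor:V}
For a dominant weight $\lambda$, the weight $\lambda$ slice of the cone of $G/U$ at
$s_0$ is a bounded lattice polytope. Its integer points index a basis of theta
functions for the irreducible representation $V_\lambda\subset\cO(G/U)$, so there are
$\dim V_\lambda$ of them.
\end{cor}

\begin{remark}
In \cite{Mag15} the seed $s$ is reached by $\binom n3$ explicit mutations, along which
the quiver, the minors and the principal coefficients are all tracked. The
$\gv$-vectors of Theorem~\ref{thm:GU} come from further mutation sequences, and are
matched with Gelfand--Tsetlin patterns by a recursion and a case analysis. Here all of
this is replaced by a rotation of a picture and the two one-line formulas
\eqref{eq:yU} and \eqref{eq:yG}.

Later treatments go through larger theories. Magee \cite{Mag20} recovers the cones from
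configurations of three decorated flags and a comparison with Goncharov and Shen
\cite{GS}. Bossinger and Fourier \cite{BF} start from the potential of \cite{Mag15} and
extend it to all reduced words. Genz, Koshevoy and Schumann \cite{GKS} treat simply
laced groups by way of the string and Lusztig parametrizations. I do not recover those
more general results, and I do not use them.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The paths and the formula in
Proposition~\ref{prop:W}, and the change of coordinates in Proposition~\ref{prop:GT},
are Magee's; both propositions are proved afresh below. Fujita and Oya \cite{FO} treat
$\gv$-vectors as valuations. For Grassmannians, $\gv$-vectors are expressed through
tableaux in \cite{CDFL} and Young diagrams in \cite{BK}, using categorifications. The
link between antidiagonal terms of minors and Gelfand--Tsetlin patterns is classical;
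see \cite{KM}. The arrangements whose chamber sets are the intervals and their
complements are familiar from \cite{DKK}. Proposition~\ref{prop:torus} is a
non-intersecting path argument in the manner of \cite{BFZ96}, and the last step in the
proof of Theorem~\ref{thm:GU} is Stanley's description of order polytopes \cite{Sta}.
\end{remark}

\section{The maximal unipotent subgroup $U$}

This section proves Theorem~\ref{thm:U}. Its two lemmas will serve for $G/U$ as well.

\subsection{Review of potentials, $\gv$-vectors, and pseudoline arrangements}

The conventions are those of \cite{GHKK,Mag15}. A seed gives a basis $(e_v)$ of a
lattice $N$ with a skew form, where $\{e_v,e_w\}$ is the number of arrows $v\to w$
minus the number of arrows $w\to v$. Arrows between frozen vertices are ignored. The
seed identifies $\cX(\Z^T)$ with the dual lattice $M$, with basis $(e_v^*)$. If its
cluster variables are $A_v$, put $A^x=\prod_vA_v^{x_v}$ for $x=\sum x_ve_v^*$. With
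$[c]_+=\max(c,0)$, mutation at an unfrozen vertex $k$ acts on the basis and on the
characters $z^p$, $p\in N$, of the tori of $\cX$ by
\[
e_k'=-e_k,\qquad e_v'=e_v+[\{e_v,e_k\}]_+\,e_k\quad(v\neq k),\qquad
\mu_k^*(z^p)=z^p(1+z^{e_k})^{-\{p,e_k\}} .
\]
The proofs of the two theorems quote only the following three pieces of general theory,
which are background in \cite{Mag15} too.

\paragraph{The potential \cite[\S9]{GHKK}.}
A seed is \emph{optimized} for a frozen vertex $f$ if $\{e_k,e_f\}\geq0$ for all
unfrozen $k$. The function $\vartheta_f$ on $\cX$ equals $z^{-e_f}$ in any such seed,
and $W=\sum_f\vartheta_f$. Thus $\Xi$ is the intersection of the sets
$\{\vartheta_f^T\geq0\}$. In a seed where $\vartheta_f=\sum_rz^{-p_r}$, that set is cut
out of $M_\R$ by the inequalities $\langle p_r,x\rangle\geq0$.

\paragraph{$\gv$-vectors \cite[Corollary 6.3]{FZ}, \cite[Theorem 1.7]{DWZ}.}
In any seed, any cluster variable $h$ can be written
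\begin{equation}\label{eq:sep}
h=A^{\gv(h)}F(\hat y),\qquad\text{where}\quad
\hat y_k=\prod_vA_v^{\{e_k,e_v\}}\quad(k\text{ unfrozen})
\end{equation}
and $F$ is a polynomial with constant term $1$.

\paragraph{Seeds of reduced words \cite[Definition 2.2, Remark 2.14]{BFZ05}.}
For $J\subset[1,n]$, the \emph{flag minor} $\Delta_J$ has rows $1,\dots,|J|$ and
columns $J$. Draw a reduced word for $w_0$ as an arrangement of $n$ pseudolines,
numbered $1,\dots,n$ from the bottom at the right end. Each chamber between the lines
is a vertex, frozen if it is unbounded. Its variable is $\Delta_J$, where the
\emph{chamber set} $J$ lists the lines below it. If a chamber $C$ extends horizontally
from $L(C)$ to $R(C)$, there is an arrow $C\to C'$ when
\begin{itemize}
\item $C,C'$ are on the same level and $R(C)=L(C')$, or
\item $C,C'$ are on adjacent levels and $L(C')<L(C)<R(C')<R(C)$.
\end{itemize}
A braid move is a mutation, so all these seeds lie in the atlas of $G^{e,w_0}$. Setting
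each $\Delta_{[1,i]}$ to $1$ and deleting its vertex gives seeds of $\Uo$.

\medskip
Any reduced word extends to one for $w_0$, so every nonempty proper subset $J$ is a
chamber set of some arrangement. Hence \emph{every flag minor is a cluster variable}.
On $U$ this includes the entries $u_{a,b}=\Delta_{[1,a-1]\cup\{b\}}$.

For the word $\mathbf i$, the block $(m,\dots,1)$ takes line $n-m$ down to the bottom.
So the chamber sets are the intervals: $[a,b]$ begins where lines $a,b+1$ cross and
ends where lines $a-1,b$ cross. The seed $s_0$ therefore has variables
\[
A_{i,j}=\Delta_{[j-i+1,j]},\qquad 1\leq i\leq j\leq n,\quad(i,j)\neq(n,n),
\]
with $(i,j)$ frozen when $i=j$ or $j=n$. Its quiver $Q$ has the arrows
\[
(i,j)\to(i,j-1),\qquad(i,j)\to(i-1,j),\qquad(i,j)\to(i+1,j+1).
\]
Here is $Q$ for $n=4$, with boxes around the frozen vertices.
\begin{center}
\begin{tikzpicture}[x=1.6cm,y=-1.1cm]
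\foreach \i/\j in {1/2,1/3,2/3} \node (v\i\j) at (\j,\i) {$\i,\j$};
\foreach \i/\j in {1/1,2/2,3/3,1/4,2/4,3/4} \node[draw] (v\i\j) at (\j,\i) {$\i,\j$};
\foreach \a/\b in {14/13,13/12,12/11,24/23,23/22,22/12,33/23,23/13,12/23,13/24,23/34}
  \draw[->] (v\a) -- (v\b);
\end{tikzpicture}
\end{center}

\subsection{Lusztig's torus as a cluster torus}

Rotate the arrangement of $\mathbf i$ through $180^\circ$. The result is again an
arrangement for $w_0$, so it defines a seed $s$ in the atlas. The lines keep their
numbers, since at the left end they read $1,\dots,n$ from the top. Above and below are
exchanged, so each chamber set is replaced by its complement. Left and right are
exchanged, so each arrow is reversed. Thus $s$ has quiver $\Qop$ and variables
\[
B_{i,j}=\Delta_{[1,j-i]\cup[j+1,n]} .
\]
On $U$ we have $B_{i,n}=1$, and the vertices that remain are those with
$1\leq i\leq j<n$. For these, $B_{i,j}$ is the minor with rows $[j+1-i,\,n-i]$ and
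columns $[j+1,\,n]$.

\begin{prop}\label{prop:torus}
The map $\varphi$ is an isomorphism onto the torus of $s$ in $\Uo$.
\end{prop}

\begin{proof}
Group the factors by the blocks of $\mathbf i$ and rename the parameters, so that
\[
\varphi=C_{n-1}\cdots C_2C_1,\qquad
C_k=E_{n-k}(\tau_{k,n-1})\cdots E_2(\tau_{k,k+1})E_1(\tau_{k,k}).
\]
On the standard basis of $\C^n$, the matrix $C_k$ sends $\varepsilon_{c+1}$ to
$\varepsilon_{c+1}+\tau_{k,k+c-1}\,\varepsilon_c$ for $1\leq c\leq n-k$ and fixes the
other vectors. The value of $B_{i,j}$ is the coefficient of
$\varepsilon_{j+1-i}\wedge\dots\wedge\varepsilon_{n-i}$ in the image of
$\varepsilon_{j+1}\wedge\dots\wedge\varepsilon_n$.

Apply $C_1,C_2,\dots$ in turn and expand. At each step every index stays or drops by
one. In a nonzero term the indices never meet, so they keep their order, and each must
drop exactly $i$ times. Once the top index stays put, no later factor can lower it. So
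it drops in each of the first $i$ steps, forcing all the others down with it, and
afterwards nothing moves. This leaves one term:
\[
B_{i,j}\circ\varphi=\prod_{k=1}^{i}\ \prod_{l=j}^{n-1}\tau_{k,l}.
\]
Hence $B\circ\varphi$, where $B=(B_{i,j})$, is a unitriangular monomial map, and so an
isomorphism of tori. By \eqref{eq:sep} the matrix entries are Laurent polynomials in
the $B_{i,j}$. These Laurent polynomials define the embedding $\iota$ of the torus of
$s$, so $\varphi=\iota\circ(B\circ\varphi)$.
\end{proof}

\subsection{$\gv$-vectors of the matrix entries}

Fix a lexicographic order on Laurent monomials in some independent variables. Write
$\lead(h)$ for the leading monomial of a nonzero polynomial, and extend $\lead$
multiplicatively to rational functions.

\begin{lemma}\label{lem:lead}
Suppose that the cluster variables are given as rational functions of these variables,
and that in some seed $\lead(\hat y_k)<1$ for all unfrozen $k$. Then in that seed
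$\lead(h)=\lead(A^{\gv(h)})$ for every cluster variable $h$.
\end{lemma}

\begin{proof}
In \eqref{eq:sep}, each nonconstant term of $F(\hat y)$ has leading monomial less than
$1$. So $\lead(F(\hat y))=1$.
\end{proof}

\begin{prop}\label{prop:gU}
For $1\leq i\leq j<n$ we have $\gv_s(u_{j+1-i,\,j+1})=e^*_{i,j}-e^*_{i,j+1}$, where
$e^*_{i,n}=0$. These vectors are a basis of $M$.
\end{prop}

\begin{proof}
Order the entries by $u_{1,2}>\dots>u_{1,n}>u_{2,3}>\dots>u_{n-1,n}$. The leading
monomial of $B_{i,j}$ is its diagonal term $\prod_{l>j}u_{l-i,l}$, so
\begin{equation}\label{eq:ratio}
\lead(B_{i,j}/B_{i,j+1})=u_{j+1-i,\,j+1}.
\end{equation}
This also holds for $i=0$ if we put $B_{0,j}=1$ and $u_{a,a}=1$. At an unfrozen vertex
$(i,j)$ of $\Qop$, with $c=j-i$,
\begin{equation}\label{eq:yU}
\lead(\hat y_{i,j})
=\lead\left(\frac{B_{i,j+1}}{B_{i,j-1}}\cdot\frac{B_{i+1,j}}{B_{i+1,j+1}}\cdot
\frac{B_{i-1,j-1}}{B_{i-1,j}}\right)
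=\frac{u_{c,j+1}\,u_{c+1,j}}{u_{c,j}\,u_{c+1,j+1}}<1,
\end{equation}
because the largest variable present is $u_{c,j}$. So Lemma~\ref{lem:lead} applies.

The vectors $e^*_{i,j}-e^*_{i,j+1}$ are a basis of $M$ by unitriangularity. By
\eqref{eq:ratio}, the homomorphism $x\mapsto\lead(B^x)$ takes them bijectively to the
variables $u_{a,b}$, $a<b$. It is therefore injective. By the lemma it takes
$\gv_s(u_{a,b})$ to $u_{a,b}$, which gives the formula.
\end{proof}

\subsection{Optimized seeds and the potential cone for $U$}

\begin{lemma}\label{lem:path}
Let $v_0$ be a frozen vertex, let $v_1,\dots,v_m$ be distinct unfrozen vertices, and
put $p_r=e_{v_0}+\dots+e_{v_r}$. Suppose that
\begin{itemize}
\item[(a)] the arrows among these vertices are exactly $v_0\to v_1\to\dots\to v_m$;
\item[(b)] $\{e_k,p_r\}\geq0$ for all $r$ and all unfrozen $k$ off this path.
\end{itemize}
Then $v_0$ has an optimized seed, and $\vartheta_{v_0}=\sum_{r=0}^mz^{-p_r}$ in the
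given seed.
\end{lemma}

\begin{proof}
If $m=0$, then (b) says that the seed is optimized. Otherwise put $e=e_{v_1}$. By (a),
$\{p_r,e\}$ is $1$ for $r\leq1$ and $0$ for $r\geq2$. Mutate at $v_1$. Then
$e'_{v_0}=p_1$ and $e'_{v_r}=e_{v_r}$ for $r\geq2$, so the shorter path
$v_0\to v_2\to\dots\to v_m$ satisfies (a), with partial sums $p_1,\dots,p_m$.

It also satisfies (b). For $k=v_1$ we have $\{-e,p_r\}\geq0$. For the other $k$, the
number $\{e_k,p_r\}$ is unchanged when $r\geq2$, while
\[
\{e_k',p_1\}=\{e_k,p_1\}-[\{e_k,e\}]_+=\min\bigl(\{e_k,p_1\},\{e_k,p_0\}\bigr)\geq0 .
\]
By induction an optimized seed exists, and $\vartheta_{v_0}=\sum_{r\geq1}z^{-p_r}$ in
the mutated seed. Pulling back fixes the terms with $r\geq2$ and turns $z^{-p_1}$ into
$z^{-p_1}(1+z^e)=z^{-p_1}+z^{-p_0}$.
\end{proof}

\begin{prop}\label{prop:W}
For $1\leq i<n$, Lemma~\ref{lem:path} applies to the paths
\begin{align*}
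&(i,n)\to(i,n-1)\to\dots\to(i,i+1)
 \quad\text{and}\quad(i,i)\to(i-1,i)\to\dots\to(1,i)&&\text{in }Q,\\
&(i,i)\to(i,i+1)\to\dots\to(i,n-1)&&\text{in }\Qop.
\end{align*}
So all frozen vertices have optimized seeds, and $W=\sum z^{-p}$. Here $p$ runs over the
partial sums of the paths in $Q$ for $G/U$ at $s_0$, and of the paths in $\Qop$ for $U$
at $s$.
\end{prop}

\begin{proof}
In either quiver the arrows are translations by three vectors $d,d',d''$ with sum zero.
Each path repeats one step, say $d$, for as long as this leads to an unfrozen vertex.
This gives (a). The other two steps from $v_0$ do not lead to unfrozen vertices. So if
$v_t\to k$ with $k$ unfrozen and off the path, then $t\geq1$ and, say, $k=v_t+d'$. But
then $k+d''=v_{t-1}$, so $k\to v_{t-1}$. Thus each arrow from $\{v_0,\dots,v_r\}$ to
$k$ is offset by its own arrow back, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
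Parts (1), (2) and (3) follow from Propositions~\ref{prop:W}, \ref{prop:torus} and
\ref{prop:gU}. By Proposition~\ref{prop:W}, the cone $\Xi$ at $s$ is where the linear
forms $e_{i,i}+e_{i,i+1}+\dots+e_{i,j}$, $i\leq j<n$, are nonnegative. These forms are
the basis dual to the $\gv$-vectors $e^*_{i,j}-e^*_{i,j+1}$, which proves (4).
\end{proof}

\section{The base affine space $G/U$}\label{sec:GU}

Now work with $G^{e,w_0}$ in the seed $s_0$. Under $g\mapsto g^TU$, the minors of
Theorem~\ref{thm:GU} become the flag minors $\Delta_J$ with
$\emptyset\neq J\subsetneq[1,n]$.

Give $P=\{(k,l):1\leq k\leq l\leq n\}$ the product order. Let $K$ be the cone of
order-reversing functions $y\colon P\to\R$ with $y_{n,n}=0$. Its inequalities are
\[
y_{k,l}\geq y_{k,l+1}\geq y_{k+1,l+1}\qquad(k\leq l<n),
\]
which say that successive diagonals of the array interlace. So $K$ is the cone of
Gelfand--Tsetlin patterns whose top row $(y_{1,1},\dots,y_{n,n})$ ends in $0$.

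\begin{prop}\label{prop:GT}
The map $\Psi(x)_{k,l}=\sum_{i\geq k,\ j\geq l}x_{i,j}$ is an isomorphism from $M$ onto
the lattice of integer arrays with $y_{n,n}=0$, and $\Psi(\Xi)=K$.
\end{prop}

\begin{proof}
The vertices of $Q$ are the points of $P$ other than $(n,n)$, and $\Psi$ is
unitriangular on them. For $y=\Psi(x)$,
\[
y_{k,l}-y_{k+1,l}=\sum_{j=l}^nx_{k,j}\quad(k<l\leq n),\qquad
y_{k,l}-y_{k,l+1}=\sum_{i=k}^lx_{i,l}\quad(k\leq l<n).
\]
The left sides are the forms defining $K$. By Proposition~\ref{prop:W}, the right
sides are the forms defining $\Xi$.
\end{proof}

For $J=\{j_1>\dots>j_r\}$, let $D_J=\{(k,l)\in P:k\leq r,\ l<k+j_k\}$ be the shifted
Young diagram with row lengths $j_1,\dots,j_r$. As $J$ runs over the nonempty proper
subsets of $[1,n]$, the diagram $D_J$ runs once over the nonempty proper lower sets of
$P$.

\begin{prop}\label{prop:gG}
The array $\Psi(\gv_{s_0}(\Delta_J))$ is the indicator function of $D_J$.
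\end{prop}

\begin{proof}
Flag minors are unchanged by left multiplication by lower unitriangular matrices. So a
relation among them on $G^{e,w_0}$ holds on a dense subset of $G$. They do not involve
the last row, so the relation holds for an $(n-1)\times n$ matrix $(u_{a,b})$ of
independent variables. Order these by
$u_{1,n}>\dots>u_{1,1}>u_{2,n}>\dots>u_{n-1,1}$. Then $\lead(\Delta_J)$ is the
antidiagonal term $u_{1,j_1}\cdots u_{r,j_r}$. In particular
$\lead(A_{i,j}/A_{i-1,j})=u_{i,j-i+1}$, where $A_{0,j}=1$. At an unfrozen vertex
$(i,j)$ of $Q$, with $c=j-i$,
\begin{equation}\label{eq:yG}
\lead(\hat y_{i,j})
=\lead\left(\frac{A_{i,j-1}}{A_{i-1,j-1}}\cdot\frac{A_{i+1,j+1}}{A_{i,j+1}}\cdot
\frac{A_{i-1,j}}{A_{i+1,j}}\right)
=\frac{u_{i,c}\,u_{i+1,c+1}}{u_{i,c+1}\,u_{i+1,c}}<1,
\end{equation}
because the largest variable present is $u_{i,c+1}$. By Lemma~\ref{lem:lead},
$\lead(\Delta_J)=\lead(A^x)$ for $x=\gv_{s_0}(\Delta_J)$.

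Fix $(k,l)\in P$ and compare total degrees in the variables $u_{k,b}$ with $b>l-k$.
The degree of $\lead(\Delta_J)$ is $1$ if $(k,l)\in D_J$ and $0$ otherwise. As a special
case, the degree of $\lead(A_{i,j})$ is $1$ if $k\leq i$ and $l\leq j$, and $0$
otherwise. So the degree of $\lead(A^x)$ is $\Psi(x)_{k,l}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GU}]
By the last two propositions, it suffices to show that the indicators $1_D$ of the
nonempty proper lower sets give the edges and the minimal generators of $K$. Each
$y\in K$ equals $\int_0^\infty1_{\{y>t\}}\,dt$. This is a nonnegative combination of the
$1_D$, with integer coefficients if $y$ is integral. So the $1_D$ generate both the cone
and the monoid. They all lie on the hyperplane $y_{1,1}=1$, and they are distinct
vertices of the unit cube. Hence none is a nonnegative combination of the others.
\end{proof}

The corollaries need the general theory of theta functions. I use the following
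criterion \cite[Proposition 0.7]{GHKK}. \emph{Suppose that, in some seed of $\cA$, the
$\gv$-vectors of global monomials lie in no half-space, and the covectors
$\{e_k,\cdot\}$, $k$ unfrozen, lie in a strictly convex cone. Then the full
Fock--Goncharov conjecture holds for $\cA$.} In that case the theta functions
$\vartheta_q$, $q\in\cX(\Z^T)$, are a basis of $\cO(\cA)$. By their construction from
broken lines they have the form $A^qF(\hat y)$ with $F(0)=1$ in every seed, $q$ being
read in that seed.

\begin{proof}[Proof of Corollary~\ref{cor:FG}]
Let $\cA\subset Y$ be $\Uo\subset U$ with the seed $s$, or $G^{e,w_0}\subset G/U$ with
the seed $s_0$. The sum $\rho$ of the frozen $e_f^*$ pairs to $1$ with every partial sum
in Proposition~\ref{prop:W}. So for any $x\in M$ and large $m$, the point $x+m\rho$ lies
in $\Xi$, and by the theorems it is a sum of $\gv$-vectors. Since $-\rho$ is the
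$\gv$-vector of the global monomial $\prod_fA_f^{-1}$, the $\gv$-vectors of global
monomials lie in no half-space. In \eqref{eq:yU}, and in \eqref{eq:yG}, different
vertices have different largest variables. So the covectors $\{e_k,\cdot\}$ are linearly
independent, and the criterion applies. They are independent in every seed, because the
unfrozen $e_k$ always span the same sublattice.

The passage to $Y$ follows \cite[\S9]{GHKK}. A function on $\cA$ is regular on $Y$
exactly when it has no pole along any divisor $A_f=0$, and this can be read from its
Laurent expansion in any seed.\footnote{The ring $\cO(Y)$ is generated by flag minors,
which are cluster variables. By the Laurent phenomenon, inverting the unfrozen variables
$A_k$ of a seed therefore turns it into $\C[A_k^{\pm1},A_f]$. Each frozen minor $A_f$ is
prime in $\cO(Y)$, so this localization preserves the order of vanishing along $A_f=0$.}
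Fix $f$ and use a seed optimized for it. There $\vartheta_f^T(q)\geq0$ means that $A^q$
has no negative power of $A_f$. No $\hat y_k$ has one either, so $\vartheta_q$ has no
pole along $A_f=0$ for such $q$. Now take a nonzero linear combination of the remaining
$\vartheta_q$. By the independence just shown, some index $q$ in it cannot be obtained
from another by adding covectors $\{e_k,\cdot\}$. Its monomial $A^q$ does not cancel,
and gives a pole. So $\sum c_q\vartheta_q$ is regular on $Y$ exactly when $c_q=0$ for
all $q\notin\Xi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:V}]
Write $\lambda=(\lambda_1\geq\dots\geq\lambda_n=0)$. As in \cite{Mag15}, the Borel--Weil
theorem realizes $V_\lambda$ as the functions on $G/U$ of weight $\lambda$ for right
multiplication by diagonal matrices. The weight of $A_{i,j}$ is $(1,\dots,1,0,\dots,0)$,
with $i$ ones, so each $\hat y_{i,j}$ has weight $0$. Hence $\vartheta_q$ has the weight
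of $A^q$, which is the top row of the pattern $\Psi(q)$. By Corollary~\ref{cor:FG}, the
integer points of $K$ with top row $\lambda$ index a basis of $V_\lambda$.

This slice of $K$ is bounded, since $0\leq y_{k,l}\leq\lambda_1$. At a vertex every
entry equals some $\lambda_k$; otherwise all the entries sharing some other value could
be moved slightly up or down together. So the slice is a lattice polytope.
\end{proof}

\begin{remark}
The theorems give generators for the monoid that indexes the theta basis. The theta
functions themselves need not be monomials in the corresponding entries or minors,
although \cite{Mag15} also asserts this. For $n=3$, the frozen variable
$u_{1,2}u_{2,3}-u_{1,3}$ is a theta function on $U$.
\end{remark}

\begin{example}
Take $n=4$ and $J=\{4,2\}$. The diagram $D_J$ is the union of the lower sets generated
by $(1,4)$ and $(2,3)$, which meet in the one generated by $(1,3)$.
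Proposition~\ref{prop:gG} gives $\gv_{s_0}(\Delta_J)=e^*_{1,4}+e^*_{2,3}-e^*_{1,3}$. This
agrees with the Pl\"ucker relation
$\Delta_3\Delta_{24}=\Delta_4\Delta_{23}+\Delta_2\Delta_{34}$, which reads
\[
\Delta_{24}=\frac{A_{1,4}A_{2,3}}{A_{1,3}}\,(1+\hat y_{1,3}).
\]
\end{example}

\end{document}
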